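# Which quotients of the Hecke algebra are realized by reaction-diffusion processes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bond generators of several one-dimensional reaction-diffusion processes obey the Hecke relations, and it has been asserted that every $(P,M)$ quotient of the Hecke algebra arises in this way. We show that for biased diffusion ($q\neq1$) this is not so. For any number of species we find all Hecke processes in which the reagents are eventually used up and leave inert products, with no other restriction on the reactions. They realize the quotient $(P,M)$ if and only if $P\ge1$ and $M\le 2P$. No process of molecules diffusing in a vacuum, whatever their reactions, realizes $(1,M)$ with $M\geq 3$. For $q=1$ every quotient with $P\ge1$ occurs.

## 1 Introduction

Alcaraz and Rittenberg [1,2], building on [3], observed that the master equation of certain chemical processes defines a representation of the Hecke algebra, in which $q$ measures the bias of the diffusion. They listed five classes of examples, based on a computer search with two and three states per site, and left open the problem of finding the solutions with more states. They also stated that all the $(P,M)$ quotients have chemical realizations. Their construction gives each reacting species its own inert partner, so it reaches only $M\le P$.

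The aim of this paper is to solve the classification problem for a class of processes which contains all their examples, and to find the true range of quotients. For $q\ne1$ the species are linearly ordered, and an inert species can be produced by at most two reacting families, its neighbours in this order. Hence $M\le2P$. The reason is an exact formula for the probability that two stationary blocks react when they are joined. With too many reacting families this probability would exceed one.

Integrable three-state processes were studied further in [4,5]. Povolotsky et al. [6] classified two-state Hecke processes under an ansatz on the reactions. For any number of states, Martin and Rowell [7] classified the braid representations which conserve every species, and triangular extensions of these are considered in [8]. Reactive processes with $q=1$ were built from set-theoretic solutions in [9]. Two algebraic constructions reappear below as special cases: the Yang-Baxter operator of an associative algebra [10], and, in the totally biased limit, idempotent braidings [11]. We know of no earlier restriction on $M$ coming from the positivity of the rates.

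Sec. 2 recalls the algebra and Sec. 3 states the results. In Sec. 4 we order the species. In Sec. 5 we derive the formula for two blocks and its consequences. Sec. 6 completes the proofs and gives examples.

## 2 The Hecke algebra and its quotients

For $q>0$ and $L$ sites, the generators $e_1,\dots,e_{L-1}$ satisfy
$$e_j^2=(q+q^{-1})e_j,\qquad e_je_{j+1}e_j-e_j=e_{j+1}e_je_{j+1}-e_{j+1},\qquad [e_i,e_j]=0\quad(|i-j|\ge2).\tag{2.1}$$
We put $t=\min(q^2,q^{-2})$, $\kappa=t/(1+t)^2$, $[n]=1+t+\dots+t^{n-1}$ and
$$W_j=1-\frac{e_j}{q+q^{-1}},\qquad T_j=(1+t)W_j-t .$$
Then (2.1) says that $W_j^2=W_j$, or $T_j^2=(1-t)T_j+t$, and that the $T_j$ obey the braid relations.

We use the following standard facts [12]. The algebra is semisimple. Its irreducible representations are labelled by Young diagrams $\lambda$, and they induce and restrict as those of the symmetric group. Each has a scalar product in which $e_j\ge0$. On a single row $T_j=1$, and on a single column $T_j=-t$.

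Let $\Pi_n$ be the projector on the one-row representation of the first $n$ sites. Then $\Pi_L=\lim_{\tau\to\infty}e^{-\tau H}$ for $H=\sum_je_j$, and
$$[n+1]\,\Pi_{n+1}=t^n\,\Pi_n+[n]\,\Pi_nT_n\Pi_n .\tag{2.2}$$
For $n=2$ this gives
$$W_1W_2W_1=\kappa W_1+(1-\kappa)\Pi_3,\qquad W_2W_1W_2=\kappa W_2+(1-\kappa)\Pi_3 .\tag{2.3}$$

The $(P,M)$ Perk-Schultz chain contains exactly the diagrams with $\lambda_{P+1}\le M$ [13,14]. A process *realizes the quotient* $(P,M)$ if, for all $L$, it contains exactly these diagrams.

## 3 Reaction-diffusion processes

Each site carries a letter from a finite set of species, a vacancy being one of them. Configurations are words, and they form a basis of the space of states. The bond generator $e$ is the same on all bonds, its off-diagonal entries are non-positive, and its columns sum to zero. The process is a *Hecke process* if (2.1) holds. Then $W$ and $\Pi_L$ are stochastic matrices, and each bond is updated by $W$ at rate $q+q^{-1}$.

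A vector fixed by all $W_j$ is *stationary*. It is a combination of the stationary distributions of the closed communicating classes, which we simply call *classes*. Words lying in a class are *recurrent*. A segment of a recurrent word is recurrent, and so is any word reachable from it. The vector $W(xy)$ is a mixture of classes of pairs.

We call a process *exhaustive* if its species can be divided into *inert* ones and *reagents* so that:

- **(E1)** the only possible change of a pair containing an inert letter is the interchange of its two letters;
- **(E2)** for some $n$, no recurrent word of length $n$ consists of reagents only.

A pair of reagents may turn into any pair, reversibly or not. All the examples of [1,2] are exhaustive.

The solutions will be described by *tables*. A table consists of a partition of the species into linearly ordered families, each declared inert or reactive, and a stochastic matrix $R$ on pairs. Inequalities between letters refer to their families. A pair $xy$ is *ordered* if $x<y$ or if both letters lie in one inert family. We require:

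- **(T1)** $R$ fixes the ordered pairs.
- **(T2)** For families $F'>F$, $R$ is a bijection $F'\times F\to F\times F'$. It is the plain interchange if one of the two families is inert.
- **(T3)** For $a,b$ in a reactive family $F$, $R(ab)$ is a probability distribution on the pairs
$$z_-z_-,\quad z_-c,\quad z_-z_+,\quad cz_+,\quad z_+z_+\qquad(c\in F).$$
Here $z_-$ is available only if the family immediately below $F$ is an inert singleton $\{z_-\}$, and $z_+$ only if the family immediately above is an inert singleton $\{z_+\}$.

The table is *consistent* if
$$R_1R_2R_1(xyv)=R_2R_1R_2(xyv)\qquad\text{whenever } x\ge y\ge v. \tag{3.1}$$
On ordered pairs define $D(xy)=xy$ inside an inert family. For $x<y$ put
$$D(xy)=\frac{xy+t\,y'x'}{1+t},\qquad\text{where } y'>x',\quad R(y'x')=xy .$$

**Theorem 1.** *For $q\ne1$, the exhaustive Hecke processes are exactly those with $W=DR$ for a consistent table.*

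Note that consistency does not involve $q$.

**Theorem 2.**

*(a) Let $q\neq1$. There is an exhaustive Hecke process with inert families of sizes $\alpha_1,\dots,\alpha_P$ and reactive families of sizes $\beta_1,\dots,\beta_M$ if and only if*
$$P\ge1,\qquad M\le 2\,\#\{i:\alpha_i=1\}. \tag{3.2}$$
*Such a process realizes $(P,M)$. Thus exhaustive processes realize precisely the quotients with $P\ge1$ and $M\le2P$.*

*(b) Let $q\ne1$. Suppose that a Hecke process has a vacancy $z$ obeying (E1), through which every other species diffuses. Then it does not realize $(1,M)$ for any $M\ge3$. Here (E2) is not assumed.*

*(c) For $q=1$, the quotient $(P,M)$ is realized if and only if $P\ge1$.*

## 4 The ordering of the species

In Secs. 4 and 5 we consider a Hecke process with $t<1$ obeying (E1). Inert letters are never destroyed, so their numbers are constant on a class. Reflecting the chain preserves our assumptions and reverses the order defined below.

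Let $z$ be inert and $a\ne z$. On the span of $za$ and $az$, $W$ is a stochastic idempotent. If it is the identity we write $a\sim z$, and we also put $z\sim z$.

Otherwise $W$ sends both words to $p\,za+(1-p)\,az$, where by reflection we may assume $p<1$. By (2.3), the vector $W_1W_2(zza)-\kappa\,zza$ is fixed by $W_2$. Its coefficients at $zza$ and $zaz$ are $p-\kappa$ and $p(1-p)$, which gives $p(1-p)=\kappa$. The two roots are the cases
$$\begin{aligned}a>z:&\quad T(az)=za,\quad T(za)=(1-t)\,za+t\,az,\\ a<z:&\quad T(za)=az,\quad T(az)=(1-t)\,az+t\,za.\end{aligned}$$

Let $\delta(c)$ be the coefficient of $zc$ in $T(zc)$, and $\delta'(c)$ that of $cz$ in $T(cz)$. For $c\sim z$, $c>z$, $c<z$ respectively, $\delta=1,\,1-t,\,0$ and $\delta'=1,\,0,\,1-t$. We will often use that $T(ab)=(1+t)W(ab)-t\,ab$ is non-negative away from $ab$.

**Lemma 1.** *If $a\sim z$, then $W(aa)=aa$. Under (E2), $a$ is therefore inert.*

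*Proof.* Let $a\ne z$ and $u=T(aa)$. Since $T_1$ fixes $zaa$, the braid relation shows that $v=T_1T_2(zaa)=T_1(z\otimes u)$ is fixed by $T_2$. Taking the words of $v$ which begin with $z$, we see that $\sum\delta(c)u(cd)\,cd$ is stationary.

If $aa$ were not recurrent, this vector would have the coefficient $-t$ at $aa$, which is impossible. So $aa$ lies in a class $\pi$, and the vector is a multiple of $\pi$. The multiple is $1+t-t/\pi(aa)$, which is less than $1+t$.

Any other pair $cd$ of $\pi$ must then have $\delta(c)<1$, that is $c\not\sim z$. By reflection $d\not\sim z$. So $v$ contains $czd$ and, being fixed by $T_2$, also $cdz$. But no word of $v$ ends in $z$. Hence $\pi=aa$. ∎

From now on we assume that $a\sim z$ holds only for inert $a$. This is true in an exhaustive process, and in the setting of Theorem 2(b) with $z$ as the only inert species.

**Lemma 2.** *The relation $\sim$ divides the inert species into linearly ordered families. Each reagent lies in one of the gaps between consecutive families, or in one of the two outer gaps. For gaps $G'>G$, $T$ is a bijection $G'\times G\to G\times G'$.*

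*Proof.* Let $a>z>b$ and $u=T(ab)$. The braid relation on $azb$ reads $T_1(z\otimes u)=T_2(u\otimes z)$. For $c,d\ne z$, the coefficients of $zcd$ and $cdz$ give
$$\delta(c)u(cd)=\delta'(d)u(cd)=0 .$$
In particular $u(ab)=0$. So $ab$ is recurrent, with weight $t/(1+t)$ in its class, and all other pairs $cd$ of the class satisfy $c<z<d$. If $a$ or $b$ is inert, this means $a>b$.

If $a>z\sim b$, the braid relation on $azb$ reads $T_1(z\otimes u)=z\otimes u$. This forces $u=ba$, so again $a>b$. These two rules and their reflections prove the first two assertions.

Call a pair of reagents descending or ascending if its first letter lies in a higher or a lower gap than its second. We have shown that the class of a descending pair $ab$ consists of $ab$ and at least one ascending pair $cd$. Moreover the gap of $c$ is not above that of $b$, and the gap of $d$ is not below that of $a$.

There are equally many descending and ascending pairs, so each of these classes contains exactly one ascending pair. Summing the gap indices over all pairs shows that the gaps are preserved. ∎

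For a gap $G$, we write $z_-$ or $z_+$ for the inert family just below or above it, provided that family is a singleton. Let $\hat G$ be $G$ together with those of $z_\pm$ which exist.

**Lemma 3.** *A pair of letters of $G$ can only turn into pairs of letters of $\hat G$.*

*Proof.* Let $a,b\in G$, $u=T(ab)$, and let $z<G$ be inert. The braid relation on $abz$ reads $T_1T_2(u\otimes z)=z\otimes u$. The words ending in $z$ give
$$\sum_{c,d}\delta'(d)\,u(cd)\,cd=\sum_c u(cz)\,T^{-1}(zc).$$
The left side is non-negative because $\delta'(b)=0$.

For $c<z$ we have $T^{-1}(zc)=t^{-1}\big(cz-(1-t)zc\big)$, so $u(cz)=0$. For $c\sim z$, $c\ne z$, the word $cz$ is absent on the right, so again $u(cz)=0$. The right side now contains only words ending in $z$. Hence every second letter in $u$ is equal to $z$ or above $z$.

The same holds for first letters. Indeed, a pair $cd$ violating this would be ascending. Then $u$ would also contain the descending member of its class, whose second letter violates it.

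Apply this to all $z$ in the family just below $G$, and use reflection. ∎

## 5 Joining two stationary blocks

Fix a gap for which $z=z_-$ exists, and call the other letters of $\hat G$ *molecules*. The words containing $z$ span an invariant subspace. Deleting them gives a representation on words of molecules, in which we denote the images of $W_j,T_j,\Pi_n$ by $Q_j,\bar T_j,\bar\Pi_n$.

As in [2], let $\langle0|$ be the sum of all coefficients. Then $\ell_j=\langle0|(1-Q_j)$ is the probability that an update of bond $j$ produces $z$.

**Lemma 4.** *Let $C'$ and $C$ be classes of molecules on $a$ and $b$ sites. The probability that the chain started from $C'\otimes C$ ever produces $z$ is*
$$\langle0|(1-\bar\Pi_{a+b})(C'\otimes C)=t^{1-a}\,[a]\,[b]\;\ell_a(C'\otimes C).\tag{5.1}$$

*Proof. Three sites.* We first show
$$\ell_j\bar T_{j+1}w=t^{-1}\ell_{j+1}w\quad\text{if }Q_jw=w,\tag{5.2}$$
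$$\ell_{j+1}\bar T_jw=t^{2}\ell_jw\quad\text{if }Q_{j+1}w=w.\tag{5.3}$$
For (5.2) it suffices to take $j=1$ and $w=C\otimes x$, with $C$ a class of pairs. By (2.3), $W_1W_2w-\kappa w$ is stationary.

Suppose that $W_2$ produces a word $czy$ with $y$ a molecule. This word survives $W_1$ with positive probability, so it is recurrent, and so is $zcy$. Thus
$$cy\text{ is a recurrent pair,}\tag{5.4}$$
and $W_1$ produces no further $z$.

Let $a_k$ be the probability that $W_2$ produces $k$ letters $z$. Let $b_k$ be the probability that $W_2$ produces none and $W_1$ then produces $k$. The probabilities of the extreme patterns in $W_1W_2w$ are:

| Number of $z$ | All $z$ on the left | All $z$ on the right |
|---|---|---|
| one | $a_1/(1+t)^2+b_1/(1+t)$ | $ta_1/(1+t)$ |
| two | $b_2$ | $ta_2/(1+t)$ |

In a stationary vector, moving $z$ to the right past a molecule multiplies the weight by $t$. So in each row the last entry is $t^2$ times the preceding one, which gives $a_k=t(1+t)b_k$. Thus $\ell_2w=t(1+t)\ell_1Q_2w$. Since $\ell_1w=0$, this is (5.2).

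If instead $Q_2w=w$, apply this result to $Q_1w$ and use (2.3). We get $\ell_2Q_1w=t(1+t)\kappa\,\ell_1w$, which is (5.3).

*Four sites.* Next we show
$$J:=\langle0|(1-Q_1)(1-Q_3)\bar T_2w=0\quad\text{if }Q_1w=Q_3w=w.\tag{5.5}$$
We may treat each isotypic component of $w$ separately. On the diagrams $(2,1,1)$ and $(1^4)$ we have $Q_1Q_3=0$. On $(4)$ and $(3,1)$ we have $(1-Q_1)(1-Q_3)=0$.

On $(2,2)$ we have $Q_1=Q_3$, so $J=\ell_1\bar T_2w=\ell_3\bar T_2w$. Equations (5.2) and (5.3) give $J=t^{-1}\ell_2w=t^2\ell_2w$. Since $t\ne1$, $J=0$.

*Adding one letter.* If $w$ is fixed by $Q_1,\dots,Q_{n-1}$, then
$$\langle0|(1-\bar\Pi_{n+1})w=t^{1-n}[n]\,\ell_nw.\tag{5.6}$$
For $n=1$ this is the definition of $\ell_1$. For $n>1$, the vector $\bar T_nw$ is fixed by $Q_1,\dots,Q_{n-2}$. Induction and (5.2) give
$$\langle0|\bar\Pi_n\bar T_nw=\langle0|w-\big(1+t+t^{1-n}[n-1]\big)\ell_nw=\langle0|w-t^{1-n}[n+1]\,\ell_nw .$$
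Inserting this in (2.2) proves (5.6). All these identities remain valid when further sites are present.

*Adding a block.* For $a\le n<a+b$ put $w_n=\bar\Pi_n(C'\otimes C)$. By (5.6),
$$d_n:=\langle0|(w_n-w_{n+1})=t^{1-n}[n]\,\ell_nw_n .$$
For $n\le a+b-2$, the vector $w_n$ is also fixed by $Q_{n+1}$. So (2.2) gives
$$[n+1]\,\ell_{n+1}w_{n+1}=[n]\,\langle0|\bar\Pi_n(1-Q_{n+1})\bar T_nw_n .$$
By (5.6), removing $\bar\Pi_n$ from the right side changes it by a multiple of $\langle0|(1-Q_{n-1})(1-Q_{n+1})\bar T_nw_n$. This vanishes by (5.5). For $n=1$ there is nothing to remove.

By (5.3), what remains is $[n]\,t^2\ell_nw_n$. Hence $d_{n+1}=t\,d_n$, and $\sum d_n=[b]\,d_a$ is (5.1). ∎

By reflection, the same formula holds for $z_+$ with $t^{1-b}$ in place of $t^{1-a}$.

**Lemma 5.** *In an exhaustive process, each non-empty gap consists of one reactive family or of two, obeying (T2) and (T3).*

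*Proof.* Let $m$ be the greatest length of a recurrent word in the letters of $G$, and let $C',C$ be classes of such words. For $x\in G$, let $p_\pm(C',x)$ be the probability that $C'\otimes x$ ever produces $z_\pm$, or zero if $z_\pm$ does not exist. By maximality and Lemma 3, $p_-+p_+\ge1$.

Let $\ell_\pm$ be the probability that one update of the junction of $C'\otimes C$ produces $z_\pm$. Use Lemma 4 with $b=1$ and average over the first letter $x$ of $C$. Then use it with $a=b=m$, where the probability (5.1) is at most one. This gives
$$1\le[m]\,(t^{1-m}\ell_-+\ell_+),\qquad \ell_\pm\le\frac{t^{m-1}}{[m]^2}.$$
Therefore $[m]\le1+t^{m-1}$, that is, $m\le2$.

If $m=1$, no pair in $G\times G$ is recurrent. By Lemma 3, $G$ is then a family obeying (T3).

Let $m=2$. All the inequalities are now equalities. So $\ell_\pm=\kappa$, and $p_-+p_+=1$ whenever $x$ is the first letter of a recurrent pair. For such $x$, the letters $z_-$ and $z_+$ are never both produced. In the rest of the proof, classes are classes of pairs in $G\times G$, and $Q$ denotes $W$ with all words containing an inert letter deleted. Let $\theta(d,x)=\langle0|Q(dx)$.

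*Each class has two pairs.* By (2.3), $Q_1Q_2Q_1=\kappa Q_1$ and $Q_2Q_1Q_2=\kappa Q_2$. So $Q_2$ and $Q_1/\kappa$ are mutually inverse non-negative matrices between the bases $\{C\otimes x\}$ and $\{c\otimes C''\}$. Such matrices are monomial:
$$Q_2(C\otimes x)=\omega\;c\otimes C'',\qquad Q_1(c\otimes C'')=\frac\kappa\omega\;C\otimes x .\tag{5.7}$$
The second equation shows that every $x$ ends a recurrent pair. By reflection every $x$ also begins one. Hence $p_-+p_+=1$ for all $x$, and Lemma 4 gives
$$\omega=1-\frac{tp_-+p_+}{1+t}=\frac{p_-+tp_+}{1+t}\in\Big[\frac t{1+t},\frac1{1+t}\Big].\tag{5.8}$$

By (5.7), all pairs $cd$ of $C$ with $\theta(d,x)>0$ have the same first letter. Choosing $x$ with $dx$ recurrent, we see that the last letter of a pair of $C$ determines the first. By reflection the converse holds too.

So for each $x$ exactly one pair $cd$ of $C$ has $\theta(d,x)>0$, and $\omega=C(cd)\,\theta(d,x)$. Taking $dx$ recurrent again shows that all the weights $u_1,\dots,u_n$ of $C$ lie in the interval (5.8). In particular $n\ge2$ and $u_i^2\le u_i-\kappa$.

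It follows, with the reflected statement, that the condition $\theta>0$ at the junction of $C'\otimes C$ defines a bijection $\sigma$ between the pairs of $C'$ and those of $C$. Moreover
$$\sum_iu_i'\,\theta_i\,u_{\sigma(i)}=1-\ell_--\ell_+=1-2\kappa .\tag{5.9}$$
For $C'=C$ the left side is at most $\sum u_i^2\le1-n\kappa$. Hence $n=2$, and each class has a *heavy* pair of weight $1/(1+t)$ and a *light* pair of weight $t/(1+t)$. For general $C'$ and $C$, (5.9) now forces $\theta_i=1$, with heavy matched to heavy and light to light.

*The two families.* Let $A$ and $B$ be the sets of first letters of heavy and light pairs. Let $B'$ and $A'$ be the sets of their respective last letters. Then $\theta=1$ on $B'\times A$ and $A'\times B$, while $\theta=0$ on $B'\times B$ and $A'\times A$. So $G=A\cup B=A'\cup B'$, and both unions are disjoint.

For $x\in A$, (5.7) has $\omega=1/(1+t)$, and $c$ begins the heavy pair of $C$. Since $\kappa/\omega=t/(1+t)$, the letter $c$ is matched with the light pair of $C''$, so $c\in A'$. Thus $A\subset A'$. In the same way $B\subset B'$, so $A=A'$ and $B=B'$.

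Given $dx\in B\times A$, choose $C$ with heavy pair $cd$. By (5.7), $W(dx)$ is a single class, containing a pair which ends in $x$. By reflection it contains a pair which begins with $d$. Both must be its light pair, which is therefore $dx$.

So the light pairs fill $B\times A$ and, by counting, the heavy pairs fill $A\times B$. This is (T2) with $A<B$.

Given $d,x\in A$, choose $C$ with light pair $bd$. Then $\omega=1/(1+t)$, so $p_+=0$ by (5.8). As $\theta(d,x)=0$, the pair $dx$ always produces $z_-$ and never $z_+$. If it produces $z_-y$ with $y\in G$, then $by$ is recurrent by (5.4), so $y\in A$. This is (T3) for $A$, and reflection gives it for $B$. ∎

It remains to see that the bijections of Lemma 2 preserve the two families of a gap. Let $x$ be a reagent in a higher gap, let $a\in A$, and write $T_2T_1(xaa)=a'a''x'$. The braid relation gives
$$T(a'a'')\otimes x'=T_2T_1\big(x\otimes T(aa)\big).$$
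The right side contains $z_-$, so $a'\in A$. The same argument with $z_+$ applies to $B$, and reflection covers $x$ in a lower gap.

We have proved that every exhaustive Hecke process with $q\ne1$ has the form $W=DR$ for some table.

## 6 The representations given by reaction-diffusion processes

**Proof of Theorem 1.** Take any table and any $0<t\le1$. Since $RD=1$ on ordered pairs, $W=DR$ is idempotent. The process is exhaustive, because two letters of one reactive family can always be brought together to react. We must show that $Y=T_1T_2T_1-T_2T_1T_2$ vanishes if and only if (3.1) holds.

The quadratic relation gives
$$YT_1=(1-t-T_2)Y,\qquad YT_2=(1-t-T_1)Y,\tag{6.1}$$
so $\ker Y$ is invariant under $T_1$ and $T_2$. Since $T=R$ on descending pairs, it suffices to test $Y$ on words $xyv$ with $x\ge y\ge v$. If no reactive family occurs twice, $T$ and $R$ act alike at every step, and the two conditions coincide.

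Next let $x>F$ and $a,b\in F$, with $F$ reactive. Let $\hat F$ be $F$ together with its available $z_\pm$. On pairs $xc$ with $c\in\hat F$ we have $T=R$. Write $R_2R_1(xab)=a'b'x'$. Inert letters cross plainly, so moving $x$ to the right commutes with $D$ on the pairs listed in (T3). Therefore
$$Y(xab)=(1+t)\,D_1\big[R(a'b')\otimes x'-R_2R_1(x\otimes R(ab))\big].$$
As $D$ is injective, this vanishes exactly when (3.1) holds for $xab$. It holds automatically for inert $x$. The words $abx$ with $x<F$ follow by reflection.

Finally let $a,b,c\in F$. Let $U$ be the span of the three-letter words over $\hat F$ which contain an inert letter. By the previous cases, $Y=0$ on $U$.

Define a map $\nu$ on $U$ by treating $z_\pm$ as commuting variables and, if two reagents are present, multiplying them in their order by the rule $a\cdot b=R(ab)$. Then $\nu T_j=\nu$. The classes in $U$ consist of the rearrangements of words with at most one reagent, so $\nu$ is injective on stationary vectors.

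The two sides of (3.1) on $abc$ are $(a\cdot b)\cdot c$ and $a\cdot(b\cdot c)$, written as ordered words. On the other hand $T_j(abc)=-t\,abc$ modulo $U$. Expanding, we find $Y(abc)\in U$ and
$$\nu\,Y(abc)=(1+t)\,[3]\,\big((a\cdot b)\cdot c-a\cdot(b\cdot c)\big).$$
By (6.1), $Y(abc)$ is fixed by $T_1$ and $T_2$. So it vanishes exactly when the product is associative, which is (3.1). ∎

**Proof of Theorem 2.** (a) Filter the space of states by the number of inert letters. In the associated graded representation, $T=1$ inside an inert family and $T=-t$ inside a reactive one.

A weakly descending word therefore spans a one-dimensional representation of a Young subalgebra. By (T2), the shuffles of these words give every word exactly once. So the graded representation is the direct sum of the corresponding induced representations.

By semisimplicity, the multiplicity of $\lambda$ is the hook Schur function $s_\lambda(\alpha|\beta)$. It is positive exactly when $\lambda_{P+1}\le M$ [14]. The process thus realizes $(P,M)$.

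By (T3), every reactive family is adjacent to an inert singleton, and a singleton has at most two neighbours. This proves that (3.2) is necessary.

Conversely, place at most one reactive family on each side of each inert singleton $z$. Let all crossings be plain interchanges, and let two letters $a,b$ of a reactive family produce $a$ and $z$. This product is associative, so the table is consistent.

(b) If (E2) holds with $z$ as the only inert species, then (a) gives $M\le2$. Otherwise there are arbitrarily long recurrent words without vacancies. By Lemma 2 they can be sorted by gaps. So for every $m$ there is a class $C$ of length $m$ inside one gap, say above $z$.

The vector $C\otimes z^m$ is fixed by the Young subalgebra of its two halves. Its shuffles have their vacancies in different places, so they are linearly independent. They span the full induced representation, which contains the diagram $(m,m)$. For $m>M$ this diagram does not belong to the quotient $(1,M)$.

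(c) A stationary state always exists, so the one-row diagram always occurs and $P\ge1$.

Conversely, take species $z_1,\dots,z_P,A_1,\dots,A_M$. Let any two different species interchange at rate one, and let $A_iA_i\to z_1z_1$ at rate two. For $t=1$ we have $T(xy)=yx$ for all $x\ne y$. So any $x\ne A_i$ crosses both $A_i$ and $z_1$ plainly, which is all that adjacency was needed for in checking $Y=0$. That check, and the count of multiplicities in (a), apply unchanged. ∎

We close with some processes given by Theorem 1.

(i) *One species between two inert ones.* For $z_-<A<z_+$, every probability distribution on the five channels of (T3) is consistent. This four-parameter family includes the disproportionation $A+A\to z_-+z_+$, which is not in the list of [1,2].

(ii) *Four states and the quotient $(2,2)$.* All families are singletons, and consistency is automatic. Writing $z$ for an inert species and $A$ for a reactive one, the possible orders are $zAAz$, $zAzA$, $AzAz$ and $AzzA$, with arbitrary probabilities in (T3). These are all the exhaustive solutions with $q\ne1$ for the case left open at the end of [1,2].

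(iii) *Polymerisation.* A vacancy and one reactive family give any associative stochastic product with a unit, for instance any finite monoid. Here $T$ is the operator of [10], and cyclic groups give the polymerisation of [1,2]. With two inert species one can have clusters of bounded size $0,1,\dots,n$. Take $R(a,b)=(0,a+b)$ for $a+b\le n$, and $R(a,b)=(a+b-n,n)$ otherwise. The quotient is $(2,1)$ for $n\ge2$.

(iv) *Factorized groups.* Let a finite group factorize as $K_1K_2$, with non-trivial subgroups such that $K_1\cap K_2=\{1\}$. Take the families $K_1\setminus\{1\}<\{1\}<K_2\setminus\{1\}$. Letters of one subgroup react by multiplication, and letters of different subgroups cross by the refactorization $ba=a'b'$. Uniqueness of the factorization gives (3.1). The quotient is $(1,2)$, which by Theorem 2(b) is the largest of the form $(1,M)$ for biased diffusion in a vacuum.

Voter models and processes with branching or pair creation, such as those in [6], are not exhaustive. We have not proved $M\le2P$ for all such processes, and we have not classified the solutions at $q=1$. Both questions remain open.
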